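\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uL}{\underline{L}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Sharp estimates for linearized correctors]
{Sharp corrector estimates for linearizations of all orders in stochastic
homogenization of nonlinear uniformly elliptic equations}
\author{Claude}
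\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearized correctors of random monotone operators under a spectral gap inequality. Hensel (arXiv:2012.04972) proved estimates with optimal spatial scaling, but with unspecified stochastic integrability and unspecified dependence on the linearization order. We quantify both in terms of the De Giorgi--Nash and Meyers exponents, and we construct examples with matching lower bounds. Spatial averages of the gradients of the corrector and of its first linearization have exponential tails on the central limit scale, and Gaussian tails under a logarithmic Sobolev inequality. Homogenization preserves Gevrey regularity up to a loss in the index, which we determine for asymptotically linear variational operators. In particular, it does not preserve analyticity.
\end{abstract}

\maketitle

\section{Introduction}

The large-scale behavior of the monotone, uniformly elliptic equation
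\[
-\nabla\cdot A\big(\omega(x/\eps),\nabla u_\eps\big)=\nabla\cdot f\quad\text{in }\R^d,
\]
with a stationary random parameter field $\omega$, is encoded in the correctors $\phi_\xi$. These are the sublinear solutions of $-\nabla\cdot A(\omega,\xi+\nabla\phi_\xi)=0$, and they determine the homogenized operator $\bar A(\xi)=\langle A(\omega,\xi+\nabla\phi_\xi)\rangle$. Their derivatives $\phi_{\xi,B}=\partial_\xi^L\phi_\xi[B]$, where $B=v_1\odot\cdots\odot v_L$, enter two-scale expansions and govern the regularity of $\bar A$. Write $\|\cdot\|_q=\langle|\cdot|^q\rangle^{1/q}$. For unit vectors $v_i$, the main theorem of Hensel~\cite{H} gives
\[
\Big\|\int g\cdot\nabla\phi_{\xi,B}\Big\|_q\le C_Lq^{C_L}\|g\|_{L^2},
\qquad
\big\|\|\nabla\phi_{\xi,B}\|_{L^2(B_1)}\big\|_q\le C_Lq^{C_L}.
\]
The spatial scaling is optimal, but $C_L$ is not quantified, either as a prefactor or as an exponent.

If $A$ satisfies Gevrey bounds of index $s\ge1$ up to order $L$, we prove
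\begin{align*}
\Big\|\int g\cdot\nabla\phi_{\xi,B}\Big\|_q&\le C^LL!^{s+\gamma}q^{1+\gamma(L-p/2)_+}\|g\|_{L^2},\\
\|\nabla\phi_{\xi,B}\|_q&\le C^LL!^{s+\gamma}q^{\gamma L},
\end{align*}
with $C$ independent of $L$ and $q$. Here $p\ge2$ is any exponent below the Meyers exponent, and $\gamma$ is any number above an explicit threshold. For fixed $L$, our hypotheses are weaker than those of~\cite{H}.

\subsection{Consequences of the corrector estimates}
For $L\le p/2$, which always includes $L=0$ and $L=1$, the first estimate gives exponential tails. This is the best that a spectral gap inequality allows. Under a logarithmic Sobolev inequality the tails are Gaussian.

The dependence on $L$ shows that $\bar A$ is of Gevrey class $s+\gamma$, and this loss does occur. As an illustration, consider planar variational problems with uniformly Lipschitz parameter fields, ellipticity constants $\lambda<\Lambda$, and an analytic, asymptotically linear nonlinearity. For this class, the critical Gevrey index of $\bar A$ is
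\[
2-\sqrt{\lambda/\Lambda},
\]
and the critical power of $q$ in the first estimate is $\max\{1,L(1-\sqrt{\lambda/\Lambda})\}$.

\subsection{Stochastic integrability for linear equations}
Under a finite range of dependence, averages of the corrector gradient have essentially Gaussian tails on the central limit scale, see Armstrong, Kuusi and Mourrat~\cite{AKM} and Gloria and Otto~\cite{GO}. The renormalization method is developed for more general mixing conditions in~\cite{AK}. Under logarithmic Sobolev inequalities, Gloria, Neukamm and Otto~\cite[Theorem~1]{GNO} obtained exponential tails for integrable correlations and predicted Gaussian ones. See also~\cite{Cl}, and~\cite{FO} for slowly decaying correlations.

\subsection{Earlier work in nonlinear settings}
Fischer and Neukamm~\cite{FN} proved corrector estimates with optimal scaling and stretched exponential moments for $L\le1$. Hensel~\cite{H} extended them to every fixed $L$, and Clozeau and Gloria~\cite{CG} treated superquadratic growth for $L\le1$. Under a finite range of dependence, Armstrong, Ferguson and Kuusi~\cite{AFK} proved that the homogenized Lagrangian inherits finite smoothness. None of these works addresses analyticity. Gevrey regularity in a different variable, the intensity of a Poisson process, is proved in~\cite{DG2}.

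We use several known ideas. The massive approximation and the absorption argument follow~\cite{FN,H}. Comparison with a nearby typical configuration is the isoperimetric form of concentration of measure~\cite{Le}. Small negative powers of maximal functions serve as weights for monotone equations in~\cite{BDS}. Reading off Gevrey bounds from the decay of a $\bar\partial$-derivative is Dyn'kin's method~\cite{Dy}. The relation between effective nonlinear susceptibilities and moments of the linear local field, which underlies our example of non-analyticity, is classical in physics~\cite{SH}.

\subsection{Assumptions and setting}
Fix $0<\lambda\le\Lambda$ and a closed convex set $\cK$ of real $d\times d$ matrices $b$ with $by\cdot y\ge\lambda|y|^2$ and $|b|\le\Lambda$. The main cases are the set of all such matrices and the set $\cK_{\rm sym}$ of all symmetric ones. Fix also $\Gamma\ge1$, $s\ge1$, $\eta\in(0,1]$ and $\kappa\ge0$.

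\begin{assumption}[Operators]
Let $L\ge1$. The map $A\colon\R^n\times\R^d\to\R^d$ satisfies:
\begin{itemize}
\item[(A1)] $A(\cdot,0)=0$, and $\partial_\xi A$ takes values in $\cK$.
\item[(A2)$_L$] For $1\le k\le L$, the supremum and the Lipschitz constant of $\partial_\xi^kA$ on $\R^n\times\R^d$ are at most $\Gamma^kk!^s$.
\end{itemize}
The following condition of asymptotic linearity is optional.
\begin{itemize}
\item[(A3)] As $|\xi|\to\infty$, $\partial_\xi A(\tilde\omega,\xi)$ converges to some $a_\infty(\tilde\omega)$, uniformly in $\tilde\omega$.
\end{itemize}
\end{assumption}

\begin{assumption}[Ensemble]
Let $\Prob$ be a probability measure on the space $\Omega$ of continuous fields $\omega\colon\R^d\to\R^n$ with $|\omega|\le1$, endowed with locally uniform convergence.
\begin{itemize}
\item[(P1)] $\Prob$ is stationary.
\item[(P2)] If $X$ is a $C^1$ function, with bounded gradient $\partial^{\rm fct}X$, of the restriction $\omega|_{B_N}\in L^2(B_N)$ for some $N$, then
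\[
\operatorname{Var}X\le\Gamma\Big\langle\int\Big(\fint_{B_1(x)}|\partial^{\rm fct}X|\Big)^2dx\Big\rangle .
\]
\end{itemize}
We set $\nu=1$. If the inequality also holds with $\operatorname{Ent}(X^2)$ on the left, we may instead set $\nu=\frac12$.
\end{assumption}

\begin{assumption}[Small-scale regularity]\leavevmode
\begin{itemize}
\item[(R)] $\|[\omega]_{C^{0,\eta}(B_1)}\|_q\le\Gamma q^\kappa$ for all $q\ge2$.
\end{itemize}
\end{assumption}

The hypotheses of~\cite{H} imply (A1), (A2)$_L$, (P1), (P2) and (R) with $s=\nu=1$. We do not need the differentiability of $A$ in $\tilde\omega$ assumed there.

Let $\alpha_*$ and $p_*$ be the suprema of those $\alpha\in(0,1)$ and $p\ge2$, respectively, for which
\[
\|\nabla u\|_{\uL^2(B_\theta)}\le C\theta^{\alpha-1}\|\nabla u\|_{\uL^2(B_1)},
\qquad
\|\nabla u\|_{\uL^p(B_{1/2})}\le C\|\nabla u\|_{\uL^2(B_1)}.
\]
Here the constants must be uniform over $\theta\in(0,1)$, measurable $\cK$-valued fields $b$, and $b$-harmonic functions $u$ in $B_1$. The theorems of De Giorgi--Nash and Meyers give $\alpha_*>0$ and $p_*>2$. For $d=1$ one has $\alpha_*=1$. For $\cK_{\rm sym}$ with $\lambda<\Lambda$ and $d\ge2$, the solutions $|x|^{\alpha-1}x_1$ of radial equations show that $\alpha_*<1$. For $\cK_{\rm sym}$ in the plane, \cite{PS} and \cite{As,LN} give
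\begin{equation}\label{plane}
\alpha_*=\sqrt{\lambda/\Lambda},\qquad p_*=2/(1-\alpha_*).
\end{equation}
See~\cite{Gu} for the size of $\alpha_*$ when $d\ge3$.

\subsection{Example}
A bounded Lipschitz image of a stationary Gaussian field, with H\"older continuous covariance decaying faster than $|x|^{-d-\eps}$, satisfies (P2) with $\nu=\frac12$ by~\cite[Theorem~3.1]{DG1}. It satisfies (R) with $\kappa=\frac12$ for some $\eta$, and with $\eta=1$, $\kappa=0$ after mollification. The operator $\frac{1+|\xi|^2}{1+(1+\omega)|\xi|^2}\xi$, $\omega\in[0,1]$, from~\cite{FN} satisfies (A3), and (A2)$_L$ for all $L$ with $s=1$.

\subsection{Notation}
Underlined norms $\uL^r(B)$ refer to normalized Lebesgue measure, and $L^r$ means $L^r(\R^d)$. For a stationary field, $\|\cdot\|_q$ refers to its value at the origin. Given two parameter fields $\omega,\omega'$, we mark quantities belonging to $\omega'$ with a prime and write
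\[
\dd:=\|\omega-\omega'\|_{L^2}.
\]
In the upper bounds, constants may depend on $d,n,\cK,\Gamma,s,\eta,\kappa$, on the parameters $M,\gamma,p$ below, and on the rate in (A3) when it is used. They do not depend on $L$, $q$ or the massive parameter $T$, unless stated otherwise.

\subsection{Structure of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:outline} explains the strategy and states the auxiliary lemmas, and Section~\ref{sec:proofs} contains the proofs. The deterministic regularity estimates are collected in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\subsection{Corrector bounds for linearizations of all orders}
Define
\[
\gamma_0:=(1-\alpha_*)\Big(\frac{2\nu}{d}+\frac\kappa\eta\Big),
\qquad
\gamma_1:=\gamma_0\Big(1+\frac{1-\alpha_*}{\min\{\alpha_*,\eta\}}\Big).
\]
Given $M\ge0$, let $\gamma_*:=\gamma_0$ if $M=0$ or (A3) holds, and $\gamma_*:=\gamma_1$ otherwise. The flux $J_{\xi,B}$ and the flux corrector $\sigma_{\xi,B}$ are defined in Section~\ref{sec:def}.

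\begin{theorem}[Corrector estimates]\label{thm:main}
Assume \emph{(A1), (A2)$_L$, (P1), (P2)} and \emph{(R)}. Let $\gamma>\gamma_*$ and $2\le p<p_*$, and put $L_p:=(L-p/2)_+$. There is a constant $C$, independent of $L$, with the following property. For all $|\xi|\le M$, all $B=v_1\odot\cdots\odot v_L$ with unit vectors $v_i$, all $q\ge2$, all $x_0\in\R^d$ and all compactly supported $g\in L^2$,
\begin{align}
\Big\|\int g\cdot(\nabla\phi_{\xi,B},\nabla\sigma_{\xi,B})\Big\|_q
&\le C^LL!^{s+\gamma}q^{\nu+\gamma L_p}\|g\|_{L^2},\label{clt}\\
\|(\nabla\phi_{\xi,B},J_{\xi,B})\|_q+\big\|\|\nabla\sigma_{\xi,B}\|_{L^2(B_1)}\big\|_q
&\le C^LL!^{s+\gamma}q^{\gamma L},\label{grad}\\
\big\|\|(\phi_{\xi,B},\sigma_{\xi,B})\|_{L^2(B_1(x_0))}\big\|_q
&\le C^LL!^{s+\gamma}\big(q^{\gamma L}+q^{\nu+\gamma L_p}\mu_*(1+|x_0|)\big).\label{growth}
\end{align}
Here $\mu_*(r)$ equals $r^{1/2}$, $\log^{1/2}(1+r)$ or $1$, according as $d=1$, $d=2$ or $d\ge3$. Moreover, $\|\int g\cdot(\nabla\phi_\xi,\nabla\sigma_\xi)\|_q\le Cq^\nu\|g\|_{L^2}$.
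\end{theorem}

\subsection{Regularity of the homogenized operator}

\begin{theorem}[Gevrey regularity]\label{thm:gevrey}
Under the assumptions of Theorem~\ref{thm:main}, the maps $\xi\mapsto\nabla\phi_\xi\in L^2(\Omega)$ and $\xi\mapsto\bar A(\xi)$ are of class $C^{L,1}_{\rm loc}$. Their $L$th derivatives in direction $B$ are $\nabla\phi_{\xi,B}$ and $\langle J_{\xi,B}\rangle$, and
\[
|\partial_\xi^L\bar A(\xi)|\le C^LL!^{s+\gamma}\qquad\text{for }|\xi|\le M.
\]
\end{theorem}

By the integral form of the remainder, Theorem~\ref{thm:main} therefore also controls Taylor remainders of the correctors.

\subsection{Optimality of the exponents}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $d\ge2$, $\lambda<\Lambda$, $\cK=\cK_{\rm sym}$ and $\nu=1$, and let $s,\eta,\kappa$ be arbitrary. In each case below there are an operator and an ensemble which satisfy \emph{(A1), (A2)$_L$, (P1), (P2)} and \emph{(R)} for some $\Gamma$, and have the stated property for some $c>0$. We write $B=e_1^{\odot L}$.
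\begin{itemize}
\item[(i)] Given $L\ge1$ and $0<\gamma<\gamma_0$: \emph{(A3)} holds, and for all large $q$,
\begin{align*}
\|(\nabla\phi_{0,B},J_{0,B})\|_q&\ge cq^{\gamma L},\\
\sup_{\|g\|_{L^2}=1}\Big\|\int g\cdot(\nabla\phi_{0,B},\nabla\sigma_{0,B})\Big\|_q
&\ge cq^{\max\{1,\,\gamma L-\frac{d\kappa}{2\eta}\}}.
\end{align*}
\item[(ii)] Given $0<\gamma<\gamma_0$: \emph{(A3)} holds, \emph{(A2)$_L$} holds for all $L$ with the same $\Gamma$, and $|\partial^L_\xi\bar A(0)|\ge c^LL!^{s+\gamma}$ for all odd $L$.
\item[(iii)] Given $L\ge1$ and $0<\gamma<\gamma_0\big(1+\frac{1-\alpha_*}{\eta}\big)$: for all large $q$,
\[
\|(\nabla\phi_{e_1,B},J_{e_1,B})\|_q\ge cq^{\gamma L}.
\]
\end{itemize}
\end{theorem}

Thus, for variational problems under a spectral gap inequality, the threshold $\gamma_0$ is optimal in \eqref{grad} and in Theorem~\ref{thm:gevrey}, in every dimension $d\ge2$ and for every contrast. Away from $\xi=0$, it fails in \eqref{grad} without (A3), and the optimal threshold is then $\gamma_1$ whenever $\eta\le\alpha_*$. If $d=2$ and $\gamma_*=\gamma_0$, the power of $q$ in \eqref{clt} is optimal for every $L$, because \eqref{plane} gives
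\[
1+\gamma_0(L-p_*/2)_+=\max\{1,\gamma_0L-\kappa/\eta\}.
\]
Part (ii) with $s=1$ gives an analytic operator whose homogenized operator is not analytic.

We do not settle the endpoint $\gamma=\gamma_*$, the optimality of $\gamma_1$ in \eqref{grad} for $\eta>\alpha_*$, or its optimality in Theorem~\ref{thm:gevrey}. Outside the planar case just described, we claim optimality of \eqref{clt} only for $L<p_*/2$. We prove no lower bounds for $\nu=\frac12$.

\subsection{Basic definitions}\label{sec:def}
Let $\mathcal P$ be the closure in $L^2(\Omega;\R^d)$ of the gradients of stationary $H^1$ fields. The corrector is determined by
\[
\nabla\phi_\xi\in\mathcal P,\qquad J_\xi:=A(\omega,\xi+\nabla\phi_\xi)\perp\mathcal P .
\]
The linearized correctors are determined inductively by $\nabla\phi_{\xi,B}\in\mathcal P$ and
\[
J_{\xi,B}:=\sum_{\Pi}\partial_\xi^{|\Pi|}A(\omega,\xi+\nabla\phi_\xi)
\Big[\bigodot_{\pi\in\Pi}\big(\one_{|\pi|=1}B_\pi+\nabla\phi_{\xi,B_\pi}\big)\Big]\perp\mathcal P .
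\]
The sum runs over the partitions of $\{1,\dots,L\}$, and $B_\pi=\bigodot_{i\in\pi}v_i$. This problem has a unique solution once the gradients of lower order have all moments. For each flux $J$, the flux corrector has gradient in $\mathcal P$ and solves
\[
-\Delta\sigma_{kl}=\partial_kJ_l-\partial_lJ_k,\qquad\nabla\cdot\sigma=J-\langle J\rangle .
\]
All correctors have mean zero on $B_1$. Since (P2) implies ergodicity, these are the correctors of~\cite{H}.

\section{Outline of strategy}\label{sec:outline}

Polarization costs a factor $L^L/L!\le e^L$, so it suffices to treat $B=v^{\odot L}$ with $|v|=1$. Put $U_0=\xi+\nabla\phi_\xi$, $J_0=J_\xi$ and $a=\partial_\xi A(\omega,U_0)$. For $k\ge1$ put
\[
U_k=\one_{k=1}v+\tfrac1{k!}\nabla\phi_{\xi,v^{\odot k}},\qquad
J_k=\tfrac1{k!}J_{\xi,v^{\odot k}},\qquad m_k=k!^{s-1}.
\]
Then
\begin{equation}\label{rec}
J_k=aU_k+H_k,\qquad
H_k=\sum_{j=2}^k\ \sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}\frac1{j!}\partial^j_\xi A(\omega,U_0)[U_{k_1},\dots,U_{k_j}].
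\end{equation}

Until the limit passage in Section~\ref{sec:proofmain}, these symbols denote the \emph{massive} approximations with a parameter $T\ge1$. This means that $U_k-\langle U_k\rangle=\nabla\varphi_k$, where $\varphi_k$ is stationary and $\frac1T\varphi_k=\nabla\cdot J_k$. We use the standard fact that massive equations with strongly monotone Lipschitz operators are uniquely solvable in $H^1_{\rm uloc}$, see~\cite{FN}.

We fix $\alpha<\alpha_*$ and $\vartheta<\min\{\alpha,\eta\}$ close to their upper limits, depending on $\gamma$. In particular $1-\alpha<d/2$. We write
\[
\gamma(\alpha):=(1-\alpha)\Big(\frac{2\nu}d+\frac\kappa\eta\Big).
\]

\subsection{Comparison with a typical configuration}
Instead of differentiating with respect to $\omega$, we compare $\omega$ with a configuration on which the correctors have their typical size. Hypothesis (P2) enters the estimates only through the next lemma.

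\begin{lemma}[Concentration]\label{lem:conc}
For every event $\cG$ with $\Prob(\cG)\ge\frac14$ there is a random variable $\mathcal D$ with $\|\mathcal D\|_q\le Cq^\nu$ such that almost every $\omega$ admits some $\omega'\in\cG$ with $\dd\le\mathcal D(\omega)$.
\end{lemma}

Let $\cM$ be the Hardy--Littlewood maximal operator, and let $\cM_rf:=(\cM(1+|f|)^r)^{1/r}$ for $r\ge1$. For stationary $f$, the maximal ergodic theorem gives
\begin{equation}\label{max}
\|\cM_rf\|_q\le C(d)(1+\|f\|_q)\qquad\text{for }q\ge2r.
\end{equation}
We call a weight $W=\prod_i(\cM_{r_i}f_i)^{\beta_i}$ \emph{admissible} if $\beta_i\ge0$ and $\sum_i\beta_i/r_i\le\delta_0$. The constant $\delta_0\in(0,1)$ comes from Lemma~\ref{lem:weights}, which says that the energy estimate survives division by such a weight. We fix $t:=(p+2)/\delta_0$.

\begin{lemma}[Absorption]\label{lem:buckle}
Let $X,W_0$ be stationary fields, and let $Y\ge|X(0)|$ and $Z$ be random variables. Assume $\|W_0\|_4\le C$ and $\|Z\|_q\le Cq^\beta$ for $q\ge2$. Assume also that, for $\omega,\omega'$ in a set of full measure and $1\le R\le\sqrt T$,
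\[
\|X\|_{\uL^2(B_{\sqrt T})}\le C,\qquad
Y\le ZR^{1-\alpha}\Big(1+\fint_{B_R}|X|\Big),\qquad
\Big\|\frac{X-X'}{W_0'\,\cM_tX'}\Big\|_{L^2}\le C\dd .
\]
Then $\|Y\|_q\le Cq^{\beta+2\nu(1-\alpha)/d}$ for $q\ge2$.
\end{lemma}

\subsection{The base case}
Define the random length and amplitude
\[
\ell:=\big(1+[\omega]_{C^{0,\eta}(B_1)}\big)^{-1/\eta},\qquad
S_0:=\|U_0\|_{L^\infty(B_{\ell/4})}+\ell^\vartheta[U_0]_{C^{0,\vartheta}(B_{\ell/4})}.
\]

\begin{lemma}[The nonlinear corrector]\label{lem:base}
We have $\|S_0\|_q\le Cq^{\gamma(\alpha)}$. For every admissible weight $W$,
\begin{equation}\label{stab0}
\|(U_0-U_0')/W\|_{L^2}\le C\big\||\omega-\omega'|\,|U_0'|/W\big\|_{L^2}.
\end{equation}
\end{lemma}

\subsection{A generating function for the linearized correctors}
We obtain all $U_k$ as Taylor coefficients of the solution of a single equation. Let $\chi$ be a smooth cutoff for $\{|y|\le1\}$ in $\{|y|<2\}\subset\Cx^d$. Let $\delta:=c_1L^{1-s}$ with a small constant $c_1$, and set
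\[
N(x,y):=\chi(y/\delta)\sum_{j=2}^L\frac1{j!}\partial_\xi^jA(\omega(x),U_0(x))[y,\dots,y],\qquad y\in\Cx^d .
\]
This function is holomorphic for $|y|<\delta$, even when $A$ has only finite smoothness. For $z\in\Cx$, let $\psi\in H^1_{\rm uloc}(\R^d;\Cx)$ solve
\begin{equation}\label{complex}
\tfrac1T\psi=\nabla\cdot\big(aV+N(\cdot,V)\big),\qquad V=V(z):=zv+\nabla\psi .
\end{equation}

\begin{lemma}[The complex problem]\label{lem:complex}
If $c_1$ is small enough, independently of $L$, then $\|V(z)\|_q\le C|z|q^\gamma$ for all $z\in\Cx$ and $q\ge2$.
\end{lemma}

For small $z$ the cutoff is thus rarely active, and $V$ is almost holomorphic. Cauchy's formula then gives the following bound.

\begin{lemma}[Moments of all orders]\label{lem:moments}
For $1\le k\le L$ and $q\ge2$ we have $\|(U_k,J_k)\|_q\le C^km_k(qk)^{\gamma k}$. Moreover, the fields
\[
S:=\max\Big\{|U_0|,\max_{1\le k\le L}(|U_k|/m_k)^{1/k}\Big\},\qquad w:=\cM_{tL}S
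\]
satisfy $\|w\|_q\le C(q+L)^\gamma$ for all $q>0$.
\end{lemma}

\subsection{Stability of the linearized correctors}
The estimate \eqref{clt} follows from Lemma~\ref{lem:conc} and the next, deterministic bound. When $L\le p/2$, its weight depends only on the typical configuration $\omega'$. This is why no stochastic integrability is lost in that range.

\begin{lemma}[Stability]\label{lem:stab}
Let $\hat w:=\cM_{tL}\max\{S,S'\}$. For $\omega,\omega'$ in a set of full measure,
\[
\Big\|\frac{(U_L-U_L',\,J_L-J_L')}{(w')^{p+1}\hat w^{L_p}}\Big\|_{L^2}\le C^Lm_L\,\dd .
\]
\end{lemma}

\subsection{Amplification of a uniform field}
For the lower bounds we need coefficients which amplify a nearly uniform gradient at almost the De Giorgi--Nash rate, and which still do so after a perturbation.

\begin{lemma}[Amplifier]\label{lem:amp}
Let $d\ge2$, $\cK=\cK_{\rm sym}$, $\lambda<1<\Lambda$, $\alpha\in(\alpha_*,1)$ and $\eps_0:=2^{-d-2}$. There are $\Theta,\eps_1\in(0,\frac18)$, unit vectors $f_j$, and fields $b_j$, $j\ge1$, with values in a fixed compact subset of the interior of $\cK_{\rm sym}$, such that:
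\begin{itemize}
\item[(a)] $b_j=I$ on $B_{\Theta^j}$ and outside $B_{1/8}$, $b_{j+1}=b_j$ outside $B_{\Theta^j/8}$, and $|\nabla b_j|\le C\Theta^{-j}$.
\item[(b)] Let $R\ge4$. Let $a$ be $\cK$-valued with $a=I$ on $B_R\setminus B_1$ and $\|a-b_j\|_{\uL^2(B_{\Theta^i})}\le\eps_1$ for $0\le i<j$. If $u$ is $a$-harmonic in $B_R$ and $\fint_{B_R}|\nabla u-e_1|\le\eps_1$, then
\[
\|\nabla u-Kf_j\|_{\uL^2(B_{\Theta^j})}\le\eps_0K\quad\text{for some }K\ge\Theta^{j(\alpha-1)}.
\]
\end{itemize}
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:conc} {\normalfont(Concentration)}}
Replace $\cG$ by a compact subset of probability at least $\frac18$, and let $\mathcal D_N(\omega):=\min_{\omega'\in\cG}\|\omega-\omega'\|_{L^2(B_N)}$.

If $X$ is a $1$-Lipschitz $C^1$ function on $L^2(B_N)$, the spatial integral in (P2) is at most $1$ by Jensen's inequality. The concentration estimates for Poincar\'e and logarithmic Sobolev inequalities \cite[Chapters~3 and~5]{Le} then give $\|X-\langle X\rangle\|_q\le Cq^\nu$. The function $\mathcal D_N$ is a uniform limit of such functions, namely of
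\[
-\frac1\beta\log\sum_i\exp\Big(-\beta\big(\beta^{-2}+\|\omega-\omega_i\|^2_{L^2(B_N)}\big)^{1/2}\Big),
\]
where $\{\omega_i\}$ is a fine finite net of $\cG$ and $\beta$ is large. Since $\mathcal D_N$ vanishes with probability at least $\frac18$, its mean is at most $\sqrt8$ times its standard deviation. Hence $\|\mathcal D_N\|_q\le Cq^\nu$, and the same holds for $\mathcal D:=\sup_N\mathcal D_N$ by monotone convergence. Any limit point $\omega'\in\cG$ of minimizers satisfies $\dd\le\mathcal D(\omega)$. \qed

\subsection{Proof of Lemma~\ref{lem:buckle} {\normalfont(Absorption)}}
The choice $R=\sqrt T$ shows that $m:=1+\|Y\|_{4t}$ is finite. By \eqref{max}, the weight $W:=W_0\cM_tX$ satisfies $\|W\|_2\le Cm$. By stationarity, $\|X\|_2\le C$. For $1\le R\le\sqrt T$, the event
\[
\cG:=\Big\{\fint_{B_R}|X|\le C,\quad\|W\|_{\uL^2(B_R)}\le Cm\Big\}
\]
therefore has probability at least $\frac14$ if $C$ is large. For $\omega'$ as in Lemma~\ref{lem:conc}, the Cauchy--Schwarz inequality gives $\fint_{B_R}|X-X'|\le CmR^{-d/2}\mathcal D$. Consequently,
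\[
\|Y\|_q\le Cq^\beta R^{1-\alpha}\big(1+q^\nu mR^{-d/2}\big).
\]
This also holds for $R>\sqrt T$, since then $Y\le CZR^{1-\alpha}$. Take $q=4t$ and let $R$ be a large constant. Because $1-\alpha<d/2$, we obtain $m\le C+m/2$, so $m\le C$. For general $q$, now take $R=q^{2\nu/d}$. \qed

\subsection{Proof of Lemma~\ref{lem:base} {\normalfont(The nonlinear corrector)}}
The difference $u=\varphi_0-\varphi_0'$ solves
\[
\tfrac1Tu-\nabla\cdot b\nabla u=\nabla\cdot\big(A(\omega,U_0')-A(\omega',U_0')\big),
\]
where $b=\int_0^1\partial_\xi A(\omega,U_0'+\tau\nabla u)\,d\tau\in\cK$. By (A1) and (A2)$_1$,
\begin{equation}\label{lip}
|A(\tilde\omega,y)-A(\tilde\omega',y)|\le\Gamma|\tilde\omega-\tilde\omega'||y| .
\end{equation}
Thus \eqref{stab0} follows from \eqref{T2}.

By \eqref{lip}, Lemma~\ref{lem:local}(c) applies on $B_{\ell/2}$. Together with part (b), it gives
\[
S_0\le C\ell^{\alpha-1}R^{1-\alpha}\Big(1+\fint_{B_R}|U_0|\Big)\qquad\text{for }1\le R\le\sqrt T.
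\]
By (R) we have $\|\ell^{\alpha-1}\|_q\le Cq^{(1-\alpha)\kappa/\eta}$. Now apply Lemma~\ref{lem:buckle} with $X=U_0$, $Y=S_0$ and $W_0=1$. \qed

\subsection{Proof of Lemma~\ref{lem:complex} {\normalfont(The complex problem)}}
\emph{Step 1 (Stability).}
Let $\eps>0$ be small. For $2\le j\le L$ we have $j!\le L^{j-1}$, and so $m_j\delta^{j-1}\le c_1^{j-1}$. Summing a geometric series, we can choose $c_1$ independently of $L$ such that $|D_yN|\le\eps$ and such that $N/|y|$ is an $\eps$-Lipschitz function of the pair $(\omega(x),U_0(x))$. In particular, \eqref{complex} is strongly monotone.

Let $z\ne0$ and $X:=V/|z|$. Lemma~\ref{lem:local} applies to $X$ with
\[
\cA(x,y)=a(x)y+N(x,|z|y)/|z|.
\]
The difference $X-X'$ solves a linear elliptic system whose source is bounded by $C(|\omega-\omega'|+|U_0-U_0'|)|X'|$. Hence \eqref{T2} and \eqref{stab0} give the third hypothesis of Lemma~\ref{lem:buckle}, with $W_0=\cM_tU_0$. We take $Y=|X(0)|$, and it remains to find $Z$.

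\emph{Step 2 (The general case).}
Let $\rho:=\frac\ell4(1+S_0)^{-1/\vartheta}$. On $B_\rho$, the increments of $\omega$ and $U_0$ are bounded by $C(|x-x'|/\rho)^\vartheta$. Parts (b) and (c) of Lemma~\ref{lem:local} thus allow the choice
\[
Z=C\rho^{\alpha-1}=C\ell^{\alpha-1}(1+S_0)^{(1-\alpha)/\vartheta}.
\]
Lemmas~\ref{lem:buckle} and~\ref{lem:base} give $\|X\|_q\le Cq^{\gamma(\alpha)(1+(1-\alpha)/\vartheta)}$. This proves the claim for $\gamma>\gamma_1$. If $M=0$, then $S_0=0$ and the exponent is $\gamma(\alpha)$.

\emph{Step 3 (The asymptotically linear case).}
Assume (A3). We show that for every $\beta>0$ and sufficiently small $\eps$,
\begin{equation}\label{asym}
|X(0)|\le C(1+S_0)^\beta\big(1+\|X\|_{\uL^2(B_{\ell/4})}\big).
\end{equation}
Then $Z=C\ell^{\alpha-1}(1+S_0)^\beta$ is allowed, which proves the claim for $\gamma>\gamma_0$.

Let $\theta,\tau,c_0\le\frac14$ and $K\ge1+M$ be parameters. Put
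\[
r_j=c_0\theta^j\ell,\qquad E_j=\|U_0\|_{\uL^2(B_{r_j})},\qquad F_j=1+\|X\|_{\uL^2(B_{r_j})}.
\]
Let $j_*$ be the first index with $r_j\le\rho$ or $E_j\le K$. Then
\[
j_*\le1+\frac{\log(1+S_0)}{\vartheta\log(1/\theta)},\qquad |X(0)|\le C(K)F_{j_*}.
\]
The second bound is Lemma~\ref{lem:local}(c), applied first to $U_0$ if $E_{j_*}\le K$. The same lemma gives $E_{j+1}\le C_1E_j$ for $j<j_*$, with $C_1$ independent of the parameters.

Call $j<j_*$ \emph{bad} if $E_{j+1}<\tau E_j$, and \emph{good} otherwise. Since $E_0\le S_0$, and $E_{j_*-1}>1$ when $j_*\ge1$, the number of bad indices satisfies
\[
j_{\rm bad}\le1+\frac{\log(1+S_0)+j_*\log C_1}{\log(1/\tau)}.
\]

For fixed $\theta,\tau$, we claim that $\|a-a_\infty(\omega(0))\|_{\uL^2(B_{r_j/2})}\to0$ as $K\to\infty$ and $c_0\to0$, uniformly over good indices. Indeed, along any such sequence the fields $U_0(r_j\cdot)/E_j$ are bounded in $C^{0,\vartheta}(B_{1/2})$. By (A3), each limit point is the gradient of a solution of a linear equation with constant coefficients. It is analytic, and it is not identically zero because $j$ is good. Hence it is nonzero almost everywhere. So $|U_0(r_j\cdot)|\to\infty$ almost everywhere along a subsequence, and (A3) proves the claim.

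For a good index, compare $X$ on $B_{r_j/2}$ with the gradient of the $a_\infty(\omega(0))$-harmonic function having the same boundary values. By Meyers' estimate and Lemma~\ref{lem:local}(a), the error in $\uL^2$ is at most $C(\eps+o(1))F_j$. Thus $F_{j+1}\le C_2F_j$ with $C_2$ independent of $\theta$, once $\eps$, $c_0$ and $1/K$ are small in terms of $\theta,\tau$. For a bad index, $F_{j+1}\le\theta^{-d/2}F_j$. Therefore
\[
F_{j_*}\le C_2^{j_*}\theta^{-dj_{\rm bad}/2}F_0 .
\]
Choose first $\theta$ and then $\tau$ so that each of the two factors is at most $C(1+S_0)^{\beta/2}$. This proves \eqref{asym}. \qed

\subsection{Proof of Lemma~\ref{lem:moments} {\normalfont(Moments of all orders)}}
Suppose that $U_1,\dots,U_{k-1}$ have all moments, so that $U_k\in L^2(\Omega)$ is well defined. We use \eqref{complex} with $L$ replaced by $k$, so $\delta=c_1k^{1-s}$.

\emph{Step 1 (Expansion at $z=0$).}
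Let $V_l:=\sum_{j=1}^lz^jU_j$. The event $\{|V_{k-1}|\ge\delta\}$ has probability smaller than any power of $|z|$ as $z\to0$. Thus \eqref{rec} gives
\[
N(V_{k-1})=\sum_{j\le k}z^jH_j+O(|z|^{k+1})\quad\text{in }L^2(\Omega).
\]
Moreover, $|N(V_k)-N(V_{k-1})|\le C(k)\min\{1,|V_k|+|V_{k-1}|\}|U_k||z|^k$, which is $o(|z|^k)$ in $L^2(\Omega)$ by dominated convergence. Hence $V_k$ solves \eqref{complex} up to a flux error $o(|z|^k)$, and the energy estimate gives $\|V-V_k\|_2=o(|z|^k)$. It follows that
\[
I(r):=\frac1{2\pi i}\oint_{|z|=r}\frac{V(z)}{z^{k+1}}\,dz\longrightarrow U_k\quad\text{in }L^2(\Omega)\text{ as }r\to0 .
\]

\emph{Step 2 (The $\bar\partial$-derivative).}
For $h\in\Cx$, let $\dot V_h$ be the solution with mean $hv$ of the linear massive system with coefficient $a+D_yN(V(z))$. By \eqref{T1}, $\|\dot V_h\|_{p_0}\le C|h|$ for some $p_0>2$. The increment $V(z+h)-V(z)$ solves the same system with the corresponding secant coefficient. It is $O(|h|)$ in $L^2(\Omega)$, so this coefficient converges boundedly in probability as $h\to0$. The energy estimate and dominated convergence show that $V\in C^1(\Cx;L^2(\Omega))$, with derivative $\dot V_h$.

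Applying $\bar\partial=\partial_{\bar z}$ to \eqref{complex} gives
\[
\tfrac1T\bar\partial\psi-\nabla\cdot(a+\partial_yN)\nabla\bar\partial\psi
=\nabla\cdot\big(\partial_{\bar y}N\,\overline{\partial_zV}\big),\qquad\bar\partial V=\nabla\bar\partial\psi .
\]
The source vanishes where $|V|<\delta$. By H\"older's inequality and Lemma~\ref{lem:complex},
\begin{equation}\label{dbar}
\|\bar\partial V(z)\|_2\le C\,\Prob(|V|\ge\delta)^{\frac12-\frac1{p_0}}\le C\exp\big(-c(\delta/|z|)^{1/\gamma}\big).
\end{equation}

\emph{Step 3 (Cauchy's formula).}
By Stokes' theorem,
\[
I(r)-I(r/2)=\frac1\pi\int_{r/2<|z|<r}z^{-k-1}\,\bar\partial V .
\]
We bound this in $L^2(\Omega)$ by \eqref{dbar}. Lemma~\ref{lem:complex} also gives $\|I(r)\|_{2q}\le Cq^\gamma r^{1-k}$. In the interpolation of $L^q$ between $L^2$ and $L^{2q}$, the $L^2$ norm has exponent $1/(q-1)$. Hence
\[
\|I(r)-I(r/2)\|_q\le C2^kq^\gamma r^{1-k}\exp\big(-c(\delta/r)^{1/\gamma}/q\big).
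\]
Sum over $r=2^{-i}r_0$, $i\ge0$, with $r_0=\delta(qk)^{-\gamma}$. Since $\sum_i(2^ie^{-c2^{i/\gamma}})^k\le C^k$, we get
\[
\|U_k\|_q\le C^kq^\gamma r_0^{1-k}\le C^km_k(qk)^{\gamma k}.
\]

For $q\ge2L$, these bounds and Lemma~\ref{lem:base} give $\langle S^q\rangle\le(L+1)(Cq^\gamma)^q$. The bound on $w$ follows from \eqref{max}. Finally, a multinomial coefficient with $j$ nonempty blocks is at least $j!$, so
\begin{equation}\label{comb}
m_jm_{k_1}\cdots m_{k_j}\le m_k\qquad\text{if }k_1+\dots+k_j=k,\ k_i\ge1 .
\end{equation}
There are $2^{k-1}$ compositions of $k$. The bound on $J_k$ therefore follows from \eqref{rec}, \eqref{comb} and H\"older's inequality with exponents $qk/k_i$. \qed

\subsection{Proof of Lemma~\ref{lem:stab} {\normalfont(Stability)}}
All weights below are admissible by the choice of $t$. Put
\[
D_k=U_k-U_k',\qquad E_k=(|D_k|/m_k)^{1/k}\le2\hat w,\qquad\tilde E_k=E_k/(w')^2,
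\]
and $\mathsf e=\min\{1,|\omega-\omega'|+|U_0-U_0'|\}$. By \eqref{stab0}, $\int(\mathsf e/w')^r\le C\dd^2$ for all $r\ge2$.

The field $D_k$ is the gradient of the solution of the massive equation with coefficient $a$ and source $h_k:=J_k-J_k'-aD_k$. Insert $U_l=U_l'+D_l$ into \eqref{rec} and use \eqref{comb}. This gives
\begin{equation}\label{hk}
\frac{|h_k|}{m_k}\le C^k\mathsf e\,(w')^k
+\sum_{j=2}^k\Gamma^j\sum_{k_1+\dots+k_j=k}\ \sum_{\emptyset\ne I\subset\{1,\dots,j\}}(w')^{k-k_I}\prod_{i\in I}E_{k_i}^{k_i},
\end{equation}
where $k_I=\sum_{i\in I}k_i$. Note that each $k_i$ is smaller than $k$.

\emph{Step 1 (Orders $k\le p/2$).}
We claim that
\begin{equation}\label{low}
\int\tilde E_k^{\,\beta}\le C\dd^2\qquad\text{for }2k\le\beta\le p .
\end{equation}
After division by $(w')^{2k}$, each term of \eqref{hk} is bounded by $C\mathsf e/w'$ or by $C\max_{i\in I}\tilde E_{k_i}^{k_I}$. For $2\le r\le p/k$ we have $2k_i\le rk_I\le p$. By induction, $\int|h_k/(w')^{2k}|^r\le C\dd^2$, and \eqref{T2} gives \eqref{low}. Only finitely many orders are involved, so the constants are uniform. The case $r=2$ proves the lemma for $L\le p/2$.

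\emph{Step 2 (Orders $k>p/2$).}
Let $W_k:=(w')^{p+1}\hat w^{k-p/2}$. Since $1\le w'\le\hat w$, the first term of \eqref{hk} is at most $C^kW_k\mathsf e/w'$.

Consider a product in \eqref{hk} with $k_i\le p/2$ for all $i\in I$, and let $\beta=\min\{k_I,p/2\}$. The product is at most
\[
\max_{i\in I}E_{k_i}^\beta\,(2\hat w)^{k_I-\beta}(w')^{k-k_I}\le2^kW_k\max_{i\in I}\tilde E_{k_i}^\beta .
\]
By \eqref{low}, the last maximum has $L^2$ norm at most $C\dd$.

Every other product contains a factor of order $l\in(p/2,k)$ and is at most $2^{k-l}E_l^lW_k/W_l$. For such a term $j\le k-l+1$. The terms with a given $l$ therefore have total coefficient at most $C^{k-l}$.

Let $x_k:=\|(D_k,h_k)/W_k\|_{L^2}/m_k$. By \eqref{T2},
\[
x_k\le C^k\dd+\sum_{p/2<l<k}C^{k-l}x_l .
\]
By induction, $x_k\le(2C)^k\dd$. Since $J_k-J_k'=aD_k+h_k$, the lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:main} {\normalfont(Corrector estimates)}}\label{sec:proofmain}
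\emph{Step 1 (Linear functionals).}
Let $\|g\|_{L^2}=1$ and $F:=\int g\cdot(U_L,J_L)$. For $\beta\ge0$ put $Y_\beta:=(\int|g|^2w^{4\beta})^{1/4}$. Jensen's inequality and Lemma~\ref{lem:moments} give
\[
\|Y_\beta\|_q\le\big(C(\beta q+L)^\gamma\big)^\beta\qquad\text{for }q\ge4 .
\]
Since $\hat w\le w+w'$, Lemma~\ref{lem:stab} and the Cauchy--Schwarz inequality give
\[
|F-F'|\le C^Lm_L\,\dd\,Y_{p+1}'\big(Y_{L_p}+Y_{L_p}'\big).
\]
The event $\cG:=\{Y_{p+1}\le CL^{\gamma(p+1)},\ Y_{L_p}\le C^LL^{\gamma L_p}\}$ has probability at least $\frac34$. Let $F_*$ be a median of $F$. Apply Lemma~\ref{lem:conc} to $\cG\cap\{F\le F_*\}$ to bound $(F-F_*)_+$, and to $\cG\cap\{F\ge F_*\}$ to bound $(F-F_*)_-$. We obtain
\begin{equation}\label{cltT}
\|F-\langle F\rangle\|_q\le2\|F-F_*\|_q\le C^Lm_Lq^\nu(qL)^{\gamma L_p}.
\end{equation}
For $(U_0,J_0)$, the same argument with \eqref{stab0} and the weight $\cM_tU_0'$ gives the bound $Cq^\nu$.

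\emph{Step 2 (The limit $T\to\infty$).}
Let $\cA^T$ and $\cA$ be stationary operators which are uniformly strongly monotone and Lipschitz. Suppose that $X^T=\zeta+\nabla\psi^T$ solves $\frac1T\psi^T=\nabla\cdot\cA^T(X^T)$, and that $X\in\zeta+\mathcal P$ satisfies $\cA(X)\perp\mathcal P$. For any stationary $H^1$ field $u$, testing with $\psi^T-u$ gives
\[
\|X^T-X\|_2\le C\big(\|\cA^T(X)-\cA(X)\|_2+\|X-\zeta-\nabla u\|_2+T^{-1/2}\|u\|_2\big).
\]
So $X^T\to X$ in $L^2(\Omega)$ whenever the first term tends to zero.

This applies to $U_0$. It then applies inductively to $U_k$, because the moment bounds upgrade the convergence of the lower orders to every $L^q(\Omega)$, so that $a$ and $H_k$ converge. Lemma~\ref{lem:moments} and \eqref{cltT} thus pass to the limit. After multiplication by $L!$, they give \eqref{grad} for $\nabla\phi_{\xi,B}$ and $J:=J_{\xi,B}$, and \eqref{clt} for $\nabla\phi_{\xi,B}$ and $J-\langle J\rangle$.

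\emph{Step 3 (Flux correctors).}
Let $\mathcal R_{t_1,t_2}:=\int_{t_1}^{t_2}\nabla\operatorname{curl}e^{\tau\Delta}\,d\tau$. By the spectral theorem, $\nabla\sigma=\lim_{t_2\to\infty}\mathcal R_{0,t_2}J$ in $L^2(\Omega)$. These operators annihilate constants and are uniformly bounded on $L^2(\R^d)$. Their adjoints map compactly supported $L^2$ functions into $L^1\cap L^2$, where the bound for $J-\langle J\rangle$ extends by approximation. This gives \eqref{clt} for $\nabla\sigma$, and likewise at order zero.

Next, split the integral at $\tau=1$ and $\tau=q^4$. The operator $\mathcal R_{0,1}$ is bounded on $L^2$ and has Gaussian decay off the diagonal. The kernel of $\mathcal R_{1,q^4}$ has $L^1$ norm at most $C\log q$. The kernel of $\mathcal R_{q^4,t_2}$ has $L^2$ norm at most $Cq^{-d}$. Use \eqref{grad} for $J$ on the first two pieces and \eqref{clt} for $J-\langle J\rangle$ on the third. This gives \eqref{grad} for $\nabla\sigma$ up to a factor $\log q$, which is removed by starting from a slightly smaller $\gamma$.

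\emph{Step 4 (Growth).}
As in~\cite{H}, write $\fint_{B_1(x_0)}u-\fint_{B_1}u=\int g\cdot\nabla u$ with a compactly supported $g$ satisfying $\|g\|_{L^2}\le C\mu_*(1+|x_0|)$. Poincar\'e's inequality on $B_1(x_0)$ then reduces \eqref{growth} to \eqref{clt} and \eqref{grad}. \qed

\subsection{Proof of Theorem~\ref{thm:gevrey} {\normalfont(Gevrey regularity)}}
From now on $T=\infty$. For $h=\tau v$ with $|\tau|\le1$, the field $\sum_{k=0}^L\tau^kU_k$ belongs to $\xi+h+\mathcal P$. By Taylor's formula, (A2)$_L$ and \eqref{grad}, its flux equals $\sum_{k=0}^L\tau^kJ_k\perp\mathcal P$ up to an error $O(|h|^{L+1})$ in $L^2(\Omega)$. Strong monotonicity gives
\[
\Big\|(\xi+h+\nabla\phi_{\xi+h},J_{\xi+h})-\sum_{k=0}^L\tau^k(U_k,J_k)\Big\|_2\le C(L)|h|^{L+1},
\]
locally uniformly in $\xi$. The sum is a polynomial in $h$. A function with such locally uniform expansions is of class $C^{L,1}_{\rm loc}$, and the polynomials are its Taylor polynomials~\cite{Ca}. Taking expectations and using \eqref{grad} with $q=2$ completes the proof. \qed

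\subsection{Proof of Lemma~\ref{lem:amp} {\normalfont(Amplifier)}}
Let $\cN(\theta)$ be the best constant in $\|\nabla u\|_{\uL^2(B_\theta)}\le\cN(\theta)\|\nabla u\|_{\uL^2(B_1)}$, over all $\cK$-valued $b$ and all $b$-harmonic $u$. It is submultiplicative, so the definition of $\alpha_*$ forces $\cN(\theta)\ge\theta^{\alpha_*-1}$. By covering, $\cN(2\theta)$ and $\cN(\theta)$ are comparable. We take $\theta$ small and abbreviate $\cN=\cN(\theta)$. The constants $c,C$ in Steps 1--3 do not depend on $\theta$.

A \emph{block of depth $\theta$} is a $\cK$-valued field $b$ equal to $I$ on $B_\theta$ and outside $B_1$. Let $u^b_E$ be the $b$-harmonic function with $\nabla u_E^b-E\in L^2$, and define the matrix $P_b$ by $P_bE:=\nabla u_E^b(0)$. Then $|P_b|\le C\cN$. Let $\cT_bh$ be the gradient of the finite-energy solution of $-\nabla\cdot b\nabla u=\nabla\cdot h$. The operator $\cT_b$ is bounded and self-adjoint on $L^2$.

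\emph{Step 1 (A block with $|P_b|\ge c\cN$).}
Take a $\cK$-valued $a$ and an $a$-harmonic $u$ with $\|\nabla u\|_{\uL^2(B_1)}=1$ and $\|\nabla u\|_{\uL^2(B_\theta)}\ge\cN/2$. Set $a=I$ outside $B_1$. Extend $\nabla u$ as a gradient, and $a\nabla u$ as a solenoidal field, both supported in $B_2$ with bounded $L^2$ norms. This shows that $\nabla u=\cT_ah$ for some $h$ supported in $B_2\setminus B_1$ with $\|h\|_{L^2}\le C$.

Let $b$ equal $I$ on $B_\theta$ and $a$ elsewhere. The identity $\cT_a-\cT_b=\cT_a(a-b)\cT_b$ gives $\|\cT_ah\|_{L^2(B_\theta)}\le C\|\cT_bh\|_{L^2(B_\theta)}$. Together with the definition of $\cN$, this yields
\begin{equation}\label{op}
c\,\theta^{d/2}\cN\le\|\one_{B_\theta}\cT_b\one_{B_2\setminus B_1}\|
\le\|\one_{B_{4\theta}}\cT_b\one_{\R^d\setminus B_{1/2}}\|\le C\theta^{d/2}\cN .
\end{equation}
Apply Meyers' estimate in $B_{4\theta}$ and, for the adjoint, near $\partial B_1$. It shows that the shells $B_\theta\setminus B_{(1-\beta)\theta}$ and $B_{1+\beta}\setminus B_1$ contribute at most $C\beta^c\theta^{d/2}\cN$. For a fixed small $\beta$, the lower bound therefore survives their removal.

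On $B_\theta\times(\R^d\setminus\overline{B_1})$, the operator $\cT_b$ has a kernel $\mathsf k(x,y)$ which is harmonic in each variable. By \eqref{op}, the functions $\mathsf k(\theta x,y)/\cN$ are locally uniformly bounded on the connected set $B_1\times(\R^d\setminus\overline{B_1})$. On a fixed compact subset their suprema are at least $c$. By normal families and analyticity, their suprema are bounded below on every fixed nonempty open subset.

Choose this subset of the form $B_{1/2}\times B_1(y_0)$, with $|y_0|$ so large that $|\nabla u^b_E-E|\le|E|/2$ on $B_2(y_0)$ for all $E$. By equicontinuity, we find $x_0\in B_{\theta/2}$, a unit vector $E$, and a ball $Q\subset B_2(y_0)$ of fixed radius such that
\[
\Big|\int_Q\mathsf k(x_0,y)\nabla u_E^b(y)\,dy\Big|\ge c\cN .
\]
If we replace $b$ by $b+\tau\one_QI$, then $\nabla u^b_E(x_0)$ changes by $\tau$ times this integral, up to an error $O(\tau^2\cN)$ by \eqref{op}. For a fixed small $\tau$, one of the two fields thus satisfies $|\nabla u_E(x_0)|\ge c\cN$. Translate $x_0$ to the origin and dilate by a fixed factor. After renaming $\theta$, we have a block of depth $\theta$ with $|P_b|\ge c\cN$.

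\emph{Step 2 (Polarization).}
Let $b$ be a block of depth $\theta$, let $\tau\le\frac18$, and write $b^\tau=b(\cdot/\tau)$. If $u$ is $b^\tau$-harmonic in $B_{1/2}$ and $E=\fint_{B_{1/2}}\nabla u$, then
\begin{equation}\label{LA}
\|\nabla u-P_bE\|_{L^\infty(B_{\tau^2\theta})}\le C\tau\cN\|\nabla u\|_{L^2(B_{1/2})}.
\end{equation}
To see this, normalize the last norm to $1$. The harmonic function $u_0$ with the boundary values of $u$ satisfies $|\nabla u_0-E|\le C\tau$ on $B_\tau$. The decaying function $u_E^{b^\tau}-E\cdot x$ and its gradient are $O(\tau^d)$ near $\partial B_{1/2}$. The energy estimate for $(u-u_0)-(u_E^{b^\tau}-E\cdot x)$ gives
\[
\|\nabla u-\nabla u_E^{b^\tau}\|_{\uL^2(B_\tau)}\le C(\tau+\tau^{d/2})\le C\tau .
\]
Now \eqref{LA} follows from the definition of $\cN$ and interior estimates for harmonic functions in $B_{\tau\theta}$.

Let $e$ be a unit vector with $|P_be|=|P_b|$, and let $b_0:=(1+\beta\one_{B_{1/8}(3e/4)})I$. Then
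\[
P_{b_0}=I+c\beta(d\,e\otimes e-I)+O(\beta^2).
\]
Fix a small $\beta>0$. By symmetry, $P_{b_0}$ is a positive multiple of the identity on $e^\perp$ and has a strictly larger eigenvalue on $e$. Let $\tilde b$ equal $b^\tau$ on $B_{1/2}$ and $b_0$ elsewhere. The energy estimate gives $\fint_{B_{1/2}}\nabla u_E^{\tilde b}=P_{b_0}E+O(\tau)|E|$, so by \eqref{LA}
\[
P_{\tilde b}=P_bP_{b_0}+O(\tau\cN).
\]
Multiplication by $P_{b_0}$ reduces the ratio of the second to the first singular value by a fixed factor. Repeat this a fixed number of times, with small values of $\tau$ independent of $\theta$, and rename $\theta$. We obtain a block and unit vectors $e,f$ with
\begin{equation}\label{rank}
|P_b|\ge c\cN,\qquad\big|P_b-|P_b|\,f\otimes e\big|\le\tfrac{\eps_0}4|P_b| .
\end{equation}
Mollification and a convex combination with $I$ change $P_b$ arbitrarily little. After a further dilation, we may assume that $b$ is smooth and takes values in the interior of $\cK$.

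\emph{Step 3 (One amplification step).}
Let $\Theta:=\tau^2\theta$. Suppose that $a$ is $\cK$-valued with $\|a-b^\tau\|_{L^2(B_1\setminus B_{\tau\Theta})}\le C\eps_1$, and that $u$ is $a$-harmonic with $\|\nabla u-e\|_{\uL^2(B_1)}\le\eps_0$. Then $E=\fint_{B_{1/2}}\nabla u$ satisfies $|E-e|\le\frac14$.

Let $\tilde u$ be $b^\tau$-harmonic in $B_{1/2}$ with the boundary values of $u$. By the global Meyers estimate and \eqref{LA},
\[
\|\nabla(u-\tilde u)\|_{L^2(B_{1/2})}\le C\|(a-b^\tau)\nabla\tilde u\|_{L^2(B_{1/2})}
\le C\eps_1^c+C\cN(\tau\Theta)^{d/2}.
\]
With $K:=|P_b|\,E\cdot e\ge\frac34|P_b|$, \eqref{LA} and \eqref{rank} give
\[
\|\nabla u-Kf\|_{\uL^2(B_\Theta)}\le\tfrac12\eps_0K+C\tau\cN+C\eps_1^c\Theta^{-d/2}.
\]
Choose $\tau$ small, independently of $\theta$. Then choose $\theta$ so small that $K\ge c\theta^{\alpha_*-1}\ge\Theta^{\alpha-1}$, and finally choose $\eps_1$ small. The right-hand side is then at most $\eps_0K$.

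\emph{Step 4 (Iteration).}
Let $f_0=e_1$. For $i\ge0$, rotate $b$ so that $e$ becomes $f_i$, call the image of $f$ under this rotation $f_{i+1}$, and dilate the rotated block by $\tau\Theta^i$. Let $b_j$ consist of the first $j$ of these nested blocks. Then (a) holds.

In the setting of (b), the function $u-x_1$ solves the $a$-equation with source $(a-I)e_1$. The reverse H\"older inequality and comparison with its harmonic replacement in $B_{R/2}$ give
\[
\|\nabla u-e_1\|_{\uL^2(B_1)}\le C\big(\eps_1+\|a-I\|_{L^2(B_1)}\big)\le C(\eps_1+\tau^{d/2})\le\eps_0 .
\]
Now apply Step 3 at the scales $\Theta^i$, $0\le i<j$. \qed

\subsection{Proof of Theorem~\ref{thm:lower} {\normalfont(Lower bounds)}}
Multiplying $A$ by a constant, we may assume $\lambda<1<\Lambda$. In this proof we fix $\alpha>\alpha_*$ close to $\alpha_*$ and use the objects of Lemma~\ref{lem:amp}. For $k\ge k_0$ let
\[
q_k=2^k,\qquad R_k=q_k^{2/d},\qquad r_j=\eps_2R_k\Theta^j,
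\]
and let $j_k$ be the largest $j$ with $r_j\ge q_k^{-\kappa/\eta}$. We will choose $\eps_2$ small and then $k_0$ large. Note that $\Theta^{j_k(\alpha-1)}$ is comparable to $q_k^{\gamma(\alpha)}$.

\emph{Step 1 (The ensemble).}
Let $G=0$ for parts (i) and (ii). For part (iii), $G$ is the periodic gradient field of Step 6. The pairs $(\mathsf b,\mathsf s)$, with $\mathsf b$ symmetric and $\mathsf s\in\R$, for which $\mathsf b+\mathsf sDG$ takes values in the interior of $\cK$ form an open convex set $\mathcal O$.

A \emph{pattern of generation $k$} is a field $(\mathsf b,\mathsf s)$ with values in a fixed compact subset of $\mathcal O$, equal to $(I,0)$ outside $B_{r_0}$, and with $C^{0,\eta}$ seminorm at most $Cq_k^\kappa$. We use a family $\mathcal F_k$ of at most $e^{q_k/2}$ patterns. It contains $(b_j(\cdot/r_0),0)$ for $1\le j\le j_k$, and for part (iii) also the patterns of Step 6.

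Encode a pattern by the positive and negative parts of the entries of $(\mathsf b-I,\mathsf s)$, multiplied by a small constant. This gives a field $\beta$ with values in $[0,1/(2\sqrt n)]^n$. Decoding is affine. Compose it with a smooth cutoff towards $(I,0)$ which fixes the values of all patterns and has relatively compact range in $\mathcal O$. We obtain smooth maps $\mathsf b(\tilde\omega)$, $\mathsf s(\tilde\omega)$, and we set
\[
A(\tilde\omega,y):=\mathsf b(\tilde\omega)y+\mathsf s(\tilde\omega)G(y).
\]
This operator satisfies (A1), (A2)$_L$ and $A(0,y)=y$.

Let $\Xi$ be a Poisson process of points $P=(z,k,\beta,t)$. For each $k\ge k_0$, its intensity is the product of Lebesgue measure in $z\in\R^d$, the uniform law on $\mathcal F_k$, and $e^{-q_k-t}dt$ on $(0,\infty)$. Let $\zeta$ be a Lipschitz cutoff for $B_1$ in $B_2$, and put
\[
\tau_P=\min\{1,t/q_k\}^2,\qquad\zeta_P=\zeta\big((\cdot-z)/R_k\big),\qquad\beta_P=\beta(\cdot-z).
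\]
With componentwise maxima over the points of generation $k$, define
\[
\theta_k=\max_P\tau_P\zeta_P,\qquad
\omega^k=(1-\theta_k)\omega^{k-1}+\max_P\tau_P\beta_P,\qquad\omega^{k_0-1}=0 .
\]
Since $\sum_kR_k^de^{-q_k}<\infty$, only finitely many points affect any bounded set. The limit $\omega$ is stationary with $|\omega|\le\frac12$, and $\langle|\omega|^2\rangle\to0$ as $k_0\to\infty$.

\emph{Step 2 (Verification of \emph{(R)} and \emph{(P2)}).}
Let $\pi_k=\prod_{l>k}(1-\theta_l)$, so that $\sum_k\pi_k\theta_k\le1$. For $x,x'\in B_1$ the recursion gives
\[
|\omega(x)-\omega(x')|\le C\sum_k\pi_k(x)\big(R_k^{-1}+\theta_k(x)q_k^\kappa\big)|x-x'|^\eta .
\]
A point of generation at least $k$ affects $B_1$ with probability at most $Ce^{-q_k/2}$. This proves (R).

Let $X$ be as in (P2), and let $\mu$ be the intensity of $\Xi$. The Poincar\'e inequality for Poisson processes \cite{LP} states that
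\[
\operatorname{Var}X\le\int\big\langle|X(\Xi+\delta_P)-X(\Xi)|^2\big\rangle\,d\mu(P).
\]
The difference vanishes at $t=0$. Hardy's inequality $\int_0^\infty|u-u(0)|^2e^{-t}dt\le4\int_0^\infty|u'|^2e^{-t}dt$ and the Mecke formula give
\[
\operatorname{Var}X\le4\Big\langle\sum_{P\in\Xi}\Big(\int fg_P\Big)^2\Big\rangle,\qquad
f=|\partial^{\rm fct}X|,\quad g_P=|\partial_{t_P}\omega| .
\]
We have $R_k^d|\partial_t\tau_P|^2\le4\tau_P$. At almost every $x$, at most $n+1$ points of each generation have $g_P(x)\ne0$, because ties in a positive maximum involving a point with $t<q_k$ have probability zero. Writing $R_P=R_k$, we conclude that $\sum_PR_P^dg_P^2\le C\sum_k\pi_k\theta_k\le C$. Two applications of the Cauchy--Schwarz inequality give
\[
\Big(\int fg_P\Big)^2\le CR_P^d\int\Big(\fint_{B_1(x)}f\Big)\Big(\fint_{B_1(x)}fg_P^2\Big)dx .
\]
Summing over $P$ proves (P2). The constants in (R) and (P2) are independent of $\eps_2$ and $k_0$.

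\emph{Step 3 (Planting a pattern).}
Take $\xi=v=e_1$ and $R=R_k$. Along a sequence $T\to\infty$, the massive fields $U_0,U_1$ converge in $L^2_{\rm loc}$ on a set $\Omega_0$ of full measure. Pass to the limit in \eqref{stab0} and in Lemma~\ref{lem:stab} with $L=1$, $p=2$. For $\omega,\omega'\in\Omega_0$ and $i\in\{0,1\}$ we get
\begin{equation}\label{plant}
\fint_{B_{3R}}|U_i-U_i'|\le CY(\omega')R^{-d/2}\dd,\qquad Y:=\liminf_T\|w^3\|_{\uL^2(B_{3R})}.
\end{equation}
By Fatou's lemma, $\langle Y\rangle\le C$. Also, \eqref{stab0} with $W=1$ gives $U_0-U_0'\in L^2$ whenever $\omega-\omega'$ has compact support. Since $A(0,y)=y$, the energy estimate gives $\|U_i-e_1\|_2\le C\|\omega\|_2$.

Let $\mathcal E$ be the event that no point of generation at least $k$ affects $B_{3R}$ and that $\omega'=\omega(\Xi)$ satisfies
\[
\omega'\in\Omega_0,\qquad Y(\omega')\le C,\qquad
\fint_{B_{3R}}\big(|\omega'|^2+|U_0'-e_1|+|U_1'-e_1|\big)\le\eps_2^d .
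\]
For large $k_0$, its probability is at least $\frac12$. On $\mathcal E$, add a point $P=(z,k,\beta,t)$ with $|z|\le1$ and $t>q_k$. The new field is $\omega=(1-\zeta_P)\omega'+\beta_P$. By the Mecke formula it lies in $\Omega_0$ for almost every $(\Xi,P)$. It equals the encoded pattern on $B_R(z)$, and $\dd^2\le C\eps_2^dR^d$. For small $\eps_2$, \eqref{plant} gives
\begin{equation}\label{incoming}
\fint_{B_R(z)}|U_i-e_1|\le\eps_1\qquad\text{for }i=0,1\text{ and every pattern in }\mathcal F_k .
\end{equation}

Let $q_k^{-C}\le r\le1$. Suppose that some property of $\omega$ holds whenever $\Xi\in\mathcal E$, $|z|\le r$, $t>q_k$, and the pattern is suitably chosen in terms of $(\Xi,z)$. At most one point of a configuration can play the role of $P$. The Mecke formula therefore shows that, for large $k$, the property has probability at least
\begin{equation}\label{prob}
\tfrac12|B_r|e^{-2q_k}/\#\mathcal F_k\ge e^{-3q_k}.
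\end{equation}
Given a large $q$, we always choose $k$ with $q_k\le q<2q_k$.

\emph{Step 4 (Proof of \emph{(i)}).}
Here $G=0$, so $U_1$ does not depend on $\xi$. Plant $(b_j(\cdot/r_0),0)$ with $|z|\le\min\{1,r_j/4\}$, and apply \eqref{incoming} and Lemma~\ref{lem:amp}. The mean value property gives $|U_1-Kf_j|\le2^{d/2}\eps_0K$ on $B_{r_j/4}$. Choose $i$ with $|f_j\cdot e_i|\ge d^{-1/2}$. With probability at least $e^{-3q}$ we then have
\begin{equation}\label{large}
a=I,\quad U_1\cdot e_i\text{ has one sign},\quad|U_1\cdot e_i|\ge c\,\Theta^{j(\alpha-1)}\quad\text{on }B_{r_j/4}.
\end{equation}
The choice $j=j_k$ gives
\begin{equation}\label{U1}
\|U_1\|_q\ge cq^{\gamma(\alpha)}.
\end{equation}

For $l\ge2$ let $\mathcal W_l(y):=e^{-|y|^2}\sum_i\sin^{l+1}(l^{s-1}y_i)$. If $L\ge2$, add $\eps\nabla\mathcal W_L$ to $A$, with $\eps$ small. Then (A1)--(A3) hold, and at $\xi=0$ the fields $a$ and $U_1$ are unchanged. The derivatives of $A$ of orders $2,\dots,L-1$ vanish at $0$, so
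\[
J_L-aU_L=H_L=c_L\sum_i(U_1\cdot e_i)^Le_i,\qquad c_L>0 .
\]
With \eqref{U1}, this proves the first bound.

For the second, let $g$ be the $L^2$-normalized multiple of $e_i\one_{B_{r_j/4}}$. On the event \eqref{large},
\[
\Big|\int g\cdot(J_L-\langle J_L\rangle-U_L)\Big|\ge r_j^{d/2}\big(c\,\Theta^{j(\alpha-1)L}-C\big).
\]
For $L=1$, the same bound holds for $\int g\cdot(U_1-e_1)$. Since $J-\langle J\rangle=\nabla\cdot\sigma$, these are functionals of the required form. A large fixed $j$ gives the lower bound $cR_k^{d/2}\ge cq$. The choice $j=j_k$ gives $cq^{\gamma(\alpha)L-d\kappa/(2\eta)}$.

\emph{Step 5 (Proof of \emph{(ii)}).}
Add to the linear operator the term
\[
\eps\sum_{l\ge3\text{ odd}}\varsigma_le^{-l}\nabla\mathcal W_l,\qquad\varsigma_l\in\{-1,1\}.
\]
By Bernstein's inequality, the $j$th derivative of $\sin^{l+1}(l^{s-1}\cdot)$ is bounded by $(2l^s)^j$. Moreover, $\sum_le^{-l}(2l^s)^j\le C^{j}j!^s$ for $j\ge1$. So (A1), (A3) and all (A2)$_L$ hold for small $\eps$, uniformly in the signs.

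Let $L\ge3$ be odd. We have $U_1-e_1\in\mathcal P$, $U_L\in\mathcal P$, $J_L\perp\mathcal P$ and $aU_1\perp\mathcal P$. As $a$ is symmetric,
\[
e_1\cdot\langle J_L\rangle=\langle U_1\cdot H_L\rangle
=\varsigma_L\eps e^{-L}(L+1)L^{(s-1)(L+1)}\sum_i\big\langle(U_1\cdot e_i)^{L+1}\big\rangle+\mathsf r_L,
\]
where $\mathsf r_L$ depends only on the signs $\varsigma_l$ with $l<L$. Choose $\varsigma_L$ inductively so that $\varsigma_L\mathsf r_L\ge0$. Then \eqref{U1} with $q=L+1$ and Theorem~\ref{thm:gevrey} give $|\partial_\xi^L\bar A(0)|\ge c^LL!^{s+\gamma(\alpha)}$. The case $L=1$ follows from ellipticity.

\emph{Step 6 (Proof of \emph{(iii)}).}
The idea is to use the large field $U_0$ to continue the amplifier below the scale on which $\omega$ can vary.

Take a finite $\eps_1/4$-net of the set of values of the $b_j$, containing $I$. There are a smooth $\Z^d$-periodic gradient field $G$ with $G(0)=0$ and points $y_m$ such that $I+DG$ takes values in the interior of $\cK$, and $I+DG(y_m)=m$ for each $m$ in the net. Indeed, let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The potential $\frac12y\cdot(m-I)y\,\chi(\eps\log|y|)$ has Hessian $\chi\,(m-I)+O(\eps)$. We sum disjoint translates of these potentials and periodize. If $L\ge2$, we also arrange that $G(y_I+y)=\eps\sum_iy_i^Le_i$ for small $y$.

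Write $\ell=r_{j_k}$ and $K_0=\Theta^{j_k(\alpha-1)}$. Let $j'$ be the largest index with $r_{j'}\ge\ell K_0^{-1/\eta}$, and let $\bar b:=b_{j'}(\cdot/r_0)$. Consider the harmonic functions $u_*$ on $B_\ell$ with
\[
\|\nabla u_*-Kf_{j_k}\|_{\uL^2(B_\ell)}\le\eps_0K\quad\text{for some }K\in[K_0,q_k^C].
\]
Truncating their expansions at degree $Ck^2$ shows that this class has an $e^{-k^2}$-net for the seminorm $\|\nabla\cdot\|_{L^\infty(B_{\ell/2})}$, of cardinality at most $\exp(k^C)$.

We assign a pattern to each $u_*$ in this net. Use a grid of cubes $Q$ with centers $x_Q$ and side $\rho=\eps_3\ell K^{-1/\eta}$. For each $Q\subset B_{\ell/2}$, let $m_Q$ be a nearest net matrix to $\bar b(x_Q)$. Let $l_Q$ be affine with
\[
l_Q(x_Q)=u_*(x_Q),\qquad\nabla l_Q\in y_{m_Q}+\Z^d,\qquad|\nabla l_Q-\nabla u_*(x_Q)|\le\sqrt d .
\]
Let $\chi_Q$ be a cutoff in $Q$, equal to $1$ except on a fraction $\eps_3$ of $Q$. Put
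\[
\psi=\sum_Q\chi_Q(l_Q-u_*),\qquad X=\nabla(u_*+\psi).
\]
On $B_{\ell/2}$ we have $|\nabla^2u_*|\le CK/\ell\le C/\rho$. Hence $|\nabla\psi|\le C$, $|\nabla X|\le C/\rho$ and $|X|\ge K/2$ there.

Let $\mathsf s$ be a cutoff for $B_{\ell/4}$ in $B_{\ell/3}$, and define
\[
h=-\nabla\psi-\mathsf sG(X),\qquad
\mathsf c=\frac{h\otimes X+X\otimes h}{|X|^2}-\frac{(h\cdot X)\,X\otimes X}{|X|^4}.
\]
Then $\mathsf cX=h$, $|\mathsf c|\le C/K$, and $[\mathsf c]_{C^{0,\eta}}\le CK^{-1}\rho^{-\eta}\le C\ell^{-\eta}$. So $(b_{j_k}(\cdot/r_0)+\mathsf c,\mathsf s)$ is a pattern. By construction,
\begin{equation}\label{neutral}
(I+\mathsf c)X+\mathsf sG(X)=\nabla u_*\quad\text{on }B_{\ell/2}.
\end{equation}

Let $\Xi\in\mathcal E$ and $|z|\le r_{j'}$, and center coordinates at $z$. First plant $(b_{j_k}(\cdot/r_0),0)$, and call the resulting field $U_0=\nabla u^0$. By \eqref{incoming} and Lemma~\ref{lem:amp}, $u^0$ belongs to the class above. Choose $u_*$ in the net close to $u^0$, and plant its pattern instead. By \eqref{neutral}, $u^0+\psi$ solves the new equation up to a flux error $O(e^{-k^2})$ supported in $B_{\ell/2}$. The new field $U_0$ differs from $\nabla(u^0+\psi)$ by an $L^2$ gradient, by Step 3. Monotonicity therefore gives
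\[
\|U_0-X\|_{L^2(B_{\ell/2})}\le Ce^{-k^2}.
\]

Where $\chi_Q=1$, we have $X\in y_{m_Q}+\Z^d$. For small $\eps_3$ and large $k$, the linearized coefficient $a=\mathsf b+\mathsf sDG(U_0)$ thus satisfies $\|a-\bar b\|_{\uL^2(B_{r_i})}\le\eps_1$ for $0\le i\le j'$. Apply Lemma~\ref{lem:amp} to $U_1$ with index $j'$. By Chebyshev's inequality, on at least half of $B_{r_{j'}}$ we have
\[
|U_1|\ge cK_0^{1+(1-\alpha)/\eta},\qquad\mathsf s=1,\qquad\operatorname{dist}(U_0,y_I+\Z^d)\le e^{-k^2/2}.
\]
By \eqref{prob} and stationarity, these three properties hold at any fixed point with probability at least $ce^{-3q}$. This proves (iii) for $L=1$.

For $L\ge2$, the form of $G$ near $y_I$ gives, on the same event,
\[
|J_L-aU_L|=|H_L|\ge c|U_1|^L-Ce^{-k^2/2}\max_{1\le l<L}|U_l|^{L/l}.
\]
By Theorem~\ref{thm:main}, the last term tends to zero in $L^q(\Omega)$ as $q\to\infty$. Hence
\[
\|(U_L,J_L)\|_q\ge cq^{L\gamma(\alpha)(1+(1-\alpha)/\eta)}.
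\]
Taking $\alpha$ close enough to $\alpha_*$ completes the proof of all three parts. \qed

\appendix
\section{Tools from elliptic regularity theory}\label{app}

Let $\mathsf a$ be a measurable field of $\R$-linear maps of $\Cx^d$ with $\operatorname{Re}(\mathsf ay\cdot\bar y)\ge\frac\lambda2|y|^2$ and $|\mathsf a|\le2\Lambda$. Suppose that $\|h\|_{L^2(B_R)}$ grows at most polynomially in $R$. Let $u$ be the unique solution with polynomial growth of
\[
\tfrac1Tu-\nabla\cdot\mathsf a\nabla u=\nabla\cdot h,
\]
and write $Du:=(u/\sqrt T,\nabla u)$. There are $p_0>2$ and $c>0$ such that
\begin{equation}\label{T1}\tag{T1}
\int e^{-c|x-x_0|/\sqrt T}|Du|^r\le C\int e^{-c|x-x_0|/\sqrt T}|h|^r\qquad\text{for }2\le r\le p_0 .
\end{equation}
For $r=2$ this is the exponentially weighted energy estimate \cite{FN,H}. The general case follows from Meyers' estimate on balls of radius $\sqrt T$ and Jensen's inequality. For stationary data, \eqref{T1} gives $\|Du\|_r\le C\|h\|_r$.

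\begin{lemma}[Weighted estimates]\label{lem:weights}
There is $\delta_0\in(0,1)$ such that, for every admissible weight $W$ and $r=2$,
\begin{equation}\label{T2}\tag{T2}
\|\nabla u/W\|_{L^r}\le C\|h/W\|_{L^r}.
\end{equation}
If $\mathsf a$ is $\cK$-valued, this holds for all $2\le r\le p$.
\end{lemma}

\begin{proof}
By truncation, \eqref{T1} and Fatou's lemma, we may assume that $h$ is bounded with compact support. Let $\mathsf P$ be the orthogonal projection of $L^2$ onto the range of $D$, and let $\hat{\mathsf a}=\operatorname{diag}(1,\mathsf a)$. For small $\tau>0$ we have $|1-\tau\hat{\mathsf a}|\le1-c$ and
\[
Du=\mathsf P\big((1-\tau\hat{\mathsf a})Du-\tau(0,h)\big).
\]
The symbol of $\mathsf P$ satisfies Mikhlin's condition of every order, uniformly in $T$. Hence $\mathsf P$ is bounded on $L^2$ with any Muckenhoupt $A_2$ weight, with norm controlled by the $A_2$ constant.

By the Coifman--Rochberg theorem, $(\cM f)^{1/2}$ is an $A_1$ weight with constant $C(d)$ whenever it is finite almost everywhere. By H\"older's inequality, the same is true of $W^{1/(2\delta_0)}$. So $W^{-1/(2\delta_0)}\in A_2$ with constant $C(d)$. Stein--Weiss interpolation with the unweighted space shows that $\mathsf P$ has norm at most $C(d)^{4\delta_0}$ on $L^2(W^{-2})$. See~\cite{Du} for the facts on weights. For small $\delta_0$ we can absorb the term containing $Du$, whose norm is finite because $W\ge1$. This proves the case $r=2$.

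Now let $\mathsf a$ be $\cK$-valued, and fix $p_1\in(p,p_*)$. Testing with $|u|^{p_1-2}u$ gives $\|u\|_{L^{p_1}}\le C\sqrt T\|h\|_{L^{p_1}}$. By the argument of Caffarelli and Peral~\cite{CP}, a reverse H\"older inequality for homogeneous solutions implies the local inhomogeneous gradient estimate for every smaller exponent above $2$. With Caccioppoli's inequality, this gives
\[
\|\nabla u\|_{L^{p_1}(B_{\sqrt T}(x))}\le C\|(u/\sqrt T,h)\|_{L^{p_1}(B_{4\sqrt T}(x))}.
\]
Summing over balls yields $\|\nabla u\|_{L^{p_1}}\le C\|h\|_{L^{p_1}}$. Interpolate this with the weighted $L^2$ estimate. For $r\le p$, the interpolation parameter of the weighted space is bounded below. So \eqref{T2} follows after decreasing $\delta_0$.
\end{proof}

\begin{lemma}[Local estimates]\label{lem:local}
Let $0<\vartheta<\alpha<\alpha_*$. There is $\eps>0$ with the following property. Let $\cA(x,y)$ be $C^1$ in $y\in\Cx^d$ (or $y\in\R^d$), with $\cA(x,0)=0$ and $\operatorname{dist}(D_y\cA,\cK)\le\eps$. Let $\psi\in H^1_{\rm uloc}$ solve $\frac1T\psi=\nabla\cdot\cA(x,X)$, where $X=\zeta+\nabla\psi$ with a constant vector $\zeta$. Then:
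\begin{itemize}
\item[(a)] $\|X\|_{\uL^2(B_{\sqrt T})}+T^{-1/2}\|\psi\|_{L^\infty}\le C|\zeta|$.
\item[(b)] $\|X\|_{\uL^2(B_r)}\le C(R/r)^{1-\alpha}\big(|\zeta|+\fint_{B_R}|X|\big)$ for $0<2r\le R\le\sqrt T$.
\item[(c)] If $r\le1$ and $|\cA(x,y)-\cA(x',y)|\le C_0(|x-x'|/r)^\vartheta|y|$ for $x,x'\in B_r$, then
\[
\|X\|_{L^\infty(B_{r/2})}+r^\vartheta[X]_{C^{0,\vartheta}(B_{r/2})}\le C(C_0)\big(|\zeta|+\|X\|_{\uL^2(B_r)}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By convexity of $\cK$, we can write $\cA(x,X)=bX+h$ with $b\in\cK$ and $|h|\le\eps|X|$. Let $u=\zeta\cdot x+\psi$, fix $\alpha'\in(\alpha,\alpha_*)$, and put
\[
E(r):=|\zeta|+\|X\|_{\uL^2(B_r)}+T^{-1/2}\|\psi\|_{\uL^2(B_r)}.
\]
For $r\le\eps\sqrt T$, the gradient of the $b$-harmonic replacement of $u$ in $B_r$ differs from $X$ by at most $C\eps E(r)$ in $\uL^2(B_r)$. Using Poincar\'e's inequality for $\psi$, we get
\[
E(\theta r)\le C\big(\theta^{\alpha'-1}+\eps\theta^{-d/2}\big)E(r)\le\theta^{\alpha-1}E(r),
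\]
if first $\theta$ and then $\eps$ are small. Iteration gives
\begin{equation}\label{T3}\tag{T3}
E(r)\le C(R/r)^{1-\alpha}E(R)\qquad\text{for }r\le R\le\sqrt T .
\end{equation}
By \eqref{T1}, $E(\sqrt T)\le C|\zeta|$ at every center. Thus (a) follows from \eqref{T3} and Morrey's Dirichlet growth theorem. In particular $|\psi|/T\le C|\zeta|/R$. The reverse H\"older inequality now gives $E(R/2)\le C(|\zeta|+\fint_{B_R}|X|)$, which proves (b).

For (c) we freeze coefficients. Rescale to $r=1$, and fix $x_0\in B_{1/2}$ and $\varrho\le\frac12$. Put
\[
\Phi(\varrho)=\inf_y\|X-y\|_{\uL^2(B_\varrho(x_0))},\qquad
\Psi(\varrho)=|\zeta|+\|X\|_{\uL^2(B_\varrho(x_0))}.
\]
Let $u_0$ solve $\nabla\cdot\cA(x_0,\nabla u_0)=0$ in $B_\varrho(x_0)$ with the boundary values of $u$. By (a) and the energy estimate, $\|X-\nabla u_0\|_{\uL^2(B_\varrho(x_0))}\le C\varrho^\vartheta\Psi(\varrho)$. The derivatives of $u_0$ solve a linear system with coefficients within $\eps$ of $\cK$. They therefore satisfy \eqref{T3} with $T=\infty$ and $\zeta=0$. The inequalities of Poincar\'e and Caccioppoli give
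\[
\Phi(\theta\varrho)\le C\theta^\alpha\Phi(\varrho)+C_\theta\varrho^\vartheta\Psi(\varrho).
\]
Fix $\theta$ with $C\theta^\alpha\le\frac12\theta^\vartheta$, and let $\varrho_j=\theta^j\varrho_0$. Summation yields
\[
\Psi(\varrho_l)\le\Psi(\varrho_0)+C\sum_{j\le l}\Phi(\varrho_j)\le C\Psi(\varrho_0)+C\varrho_0^\vartheta\max_{j<l}\Psi(\varrho_j).
\]
For small $\varrho_0$ it follows that $\sup_j\Psi(\varrho_j)\le C\Psi(\varrho_0)$, and then $\Phi(\varrho)\le C\varrho^\vartheta\Psi(\varrho_0)$. Campanato's characterization of H\"older spaces gives (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} S.~Armstrong, S.~J. Ferguson and T.~Kuusi, Higher-order linearization and regularity in nonlinear homogenization, arXiv:1910.03987.

\bibitem{AK} S.~Armstrong and T.~Kuusi, Elliptic homogenization from qualitative to quantitative, arXiv:2210.06488.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C. Mourrat, \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

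\bibitem{As} K.~Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994).

\bibitem{BDS} M.~Bul\'{\i}\v{c}ek, L.~Diening and S.~Schwarzacher, Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems, \emph{Anal. PDE} 9 (2016).

\bibitem{CP} L.~Caffarelli and I.~Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998).

\bibitem{Ca} S.~Campanato, Propriet\`a di una famiglia di spazi funzionali, \emph{Ann. Scuola Norm. Sup. Pisa} 18 (1964).

\bibitem{Cl} N.~Clozeau, Optimal decay of the parabolic semigroup in stochastic homogenization for correlated coefficient fields, arXiv:2102.07452.

\bibitem{CG} N.~Clozeau and A.~Gloria, Quantitative nonlinear homogenization: control of oscillations, arXiv:2104.04263.

\bibitem{DG1} M.~Duerinckx and A.~Gloria, Multiscale functional inequalities in probability: constructive approach, \emph{Ann. H. Lebesgue} 3 (2020).

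\bibitem{DG2} M.~Duerinckx and A.~Gloria, A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process, \emph{C. R. Math.} 360 (2022).

\bibitem{Du} J.~Duoandikoetxea, \emph{Fourier Analysis}, American Mathematical Society, 2001.

\bibitem{Dy} E.~M. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993).

\bibitem{FN} J.~Fischer and S.~Neukamm, Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems, arXiv:1908.02273.

\bibitem{FO} J.~Fischer and F.~Otto, Sublinear growth of the corrector in stochastic homogenization: optimal stochastic estimates for slowly decaying correlations, arXiv:1508.00025.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, arXiv:1910.05530.

\bibitem{GO} A.~Gloria and F.~Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.

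\bibitem{Gu} A.~Guerra, On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory, arXiv:2606.28244.

\bibitem{H} S.~Hensel, Corrector estimates for higher-order linearizations in stochastic homogenization of nonlinear uniformly elliptic equations, arXiv:2012.04972.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{Le} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{LN} F.~Leonetti and V.~Nesi, Quasiconformal solutions to certain first order systems and the proof of a conjecture of G.~W. Milton, \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{PS} L.~C. Piccinini and S.~Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1972).

\bibitem{SH} D.~Stroud and P.~M. Hui, Nonlinear susceptibilities of granular matter, \emph{Phys. Rev. B} 37 (1988).

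\end{thebibliography}

\end{document}
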